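\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathcal C(K)}
\newcommand{\Tp}{\mathfrak T_p}
\newcommand{\Sem}{\mathcal S}
\newcommand{\hull}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\title{\bf Functions with countably many discontinuities:\\
a short proof of the renorming theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a pointwise compact set of real functions on a Polish space, each
continuous outside a countable set. Haydon, Molt\'o and Orihuela proved that,
when $K$ is separable, $\CK$ has an equivalent pointwise lower semicontinuous
and locally uniformly rotund norm. A short, self-contained proof is given. It
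uses no descriptive set theory and does not need $K$ to be separable: it is
enough that members of $K$ which agree on a fixed countable set should differ
at only countably many points.
\end{abstract}

\section{Introduction}

For Eberlein, Corson and Valdivia compacta $K$, an equivalent locally uniformly
rotund (LUR) norm on $\CK$ is obtained from long chains of retractions of $K$;
see \cite[Chapters VI and VII]{DGZ}. The Helly space of non-decreasing maps of
$[0,1]$ into itself has been treated by quite different means \cite{MOTV}. We
show here that the older method also works for the Helly space and its
relatives, provided that retractions are sought only on the fibres of a map into
a metrizable space.

The Helly space is a Rosenthal compact, that is, a pointwise compact set of
functions of the first Baire class on a Polish space. Haydon, Molt\'o and
Orihuela \cite{HMO} conjectured that $\CK$ is LUR renormable for every separable
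Rosenthal compact $K$, and they settled the following case. The symbol $\Tp$
denotes the topology of pointwise convergence on $\CK$.

\begin{theorem}[Main Theorem]\label{main}
If $K$ is a separable, pointwise compact set of real functions on a Polish space
$\Gamma$, and every member of $K$ has at most countably many points of
discontinuity, then $\CK$ has an equivalent $\Tp$-lower semicontinuous LUR norm.
\end{theorem}

The proof in \cite{HMO} builds a norm from the Cantor--Bendixson derivatives of
the sets of discontinuities, using a fixed-point argument and Deville's lemma.
It then bounds the Cantor--Bendixson indices by means of the rank theorem for
analytic well-founded relations. Mart\'{\i}nez, Molt\'o, Orihuela and Troyanski
\cite{MMOT} later derived the renorming from a general characterization of the
LUR renormable spaces $\CK$. For non-separable $K$, the weaker conclusion that
$\CK$ is $\sigma$-fragmentable is due to Kortezov \cite{Kortezov}, after work of
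Bouziad \cite{Bouziad}; see also \cite[Section 5]{HMO}. More recently Orihuela
\cite{Orihuela} has announced a characterization of LUR renormability by slices
that are covered by countably many small sets (see also \cite{MO}). As I
understand it, the announced applications include Theorem~\ref{main} for
non-separable $K$. I have not seen the details, and claim no priority for the
removal of separability.

The proof below uses none of these results. Its tools are compactness, a
well-ordering of $\Gamma$ and the convexity of the square, and it gives a
statement in which $\Gamma$ has no topology at all.

\begin{theorem}\label{general}
Let $\Gamma$ be a set and let $K$ be a compact subset of $\R^\Gamma$. Suppose
that there is a countable set $Q\subseteq\Gamma$ such that
\begin{equation}\tag{$*$}\label{star}
\text{if $s,t\in K$ agree on $Q$, then $\{\gamma: s(\gamma)\ne t(\gamma)\}$ is
countable.}
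\end{equation}
Then $\CK$ has an equivalent $\Tp$-lower semicontinuous LUR norm.
\end{theorem}

Theorem~\ref{main} follows at once. Take $Q$ countable and dense in $\Gamma$. Two
functions that agree on $Q$ agree wherever both are continuous, so \eqref{star}
holds.

This last observation is known; see \cite[Section 5]{HMO} and
\cite[Proposition 3]{AT}. Several other ingredients are borrowed.
Lemma~\ref{glue} is a variant of arguments of Troyanski \cite{Troyanski} and
Zizler \cite{Zizler}, and is close to Deville's lemma
\cite[Section VII.1]{DGZ}. Lemma~\ref{countable}, and the plan of enlarging a
finite set of coordinates one point at a time, are adapted from
\cite[Section 3]{HMO}. The closing-off argument in Section~\ref{fibres} is
modelled on the usual one for Corson and Valdivia compacta
\cite[Section VI.7]{DGZ}. What I believe to be new is its use on all the fibres
at once, which leads to Theorem~\ref{detect}.

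\section{Preliminaries}

From now on $\Gamma$ is a non-empty set and $K$ is a non-empty compact subset of
$\R^\Gamma$. We write $\N=\{1,2,\dots\}$, and the letters $E,F,G,H$ always denote
\emph{finite} subsets of $\Gamma$. A function $x\in\CK$ \emph{depends only on}
$A\subseteq\Gamma$ if $x(s)=x(t)$ whenever $s,t\in K$ agree on $A$.

The proof of Theorem~\ref{general} has two parts. In Section~\ref{norm} we
construct a LUR norm from any system of seminorms that detects, in a suitable
sense, the coordinates on which a function depends. In Section~\ref{fibres} we
obtain such a system from \eqref{star}.

Let $\Sem$ be the set of $\Tp$-lower semicontinuous seminorms $p$ on $\CK$ with
$p\le\|\cdot\|_\infty$. It contains $x\mapsto|x(t)|$ and
$x\mapsto\frac12|x(s)-x(t)|$ for $s,t\in K$, and it is closed under suprema. By a
\emph{combination} of countably many $p_j\in\Sem$ we mean a seminorm
$(\sum_jc_jp_j^2)^{1/2}$, where $c_j>0$ and $\sum_jc_j\le1$. It again belongs to
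$\Sem$.

For $G\subseteq\Gamma$ and $m\in\N$ define $\omega_{G,m}\in\Sem$ by
\[
\omega_{G,m}(x)=\tfrac12\sup\{|x(s)-x(t)|: s,t\in K,\ |s-t|\le1/m\text{ on }G\}.
\]
If $x$ depends only on $A$ and $\eps>0$, then
\begin{equation}\label{unif}
\omega_{G,m}(x)\le\eps\quad\text{for some $G\subseteq A$ and some $m\in\N$.}
\end{equation}
Indeed, the compact sets
$\{(s,t)\in K^2:|x(s)-x(t)|\ge2\eps,\ |s-t|\le1/m\text{ on }G\}$, for
$G\subseteq A$ and $m\in\N$, are directed downwards and have empty intersection,
so one of them is empty.

For a seminorm $p$ put
\[
\Delta p(x,y)=\tfrac12p(x)^2+\tfrac12p(y)^2-p\bigl(\tfrac12(x+y)\bigr)^2 .
\]
The triangle inequality gives $\Delta p(x,y)\ge\frac14(p(x)-p(y))^2\ge0$. Given
$x$ and a sequence $(x_n)$, we say, as in \cite{HMO}, that the \emph{LUR
hypothesis} holds for $p$ if $\Delta p(x,x_n)\to0$. A norm is LUR if the LUR
hypothesis for it always implies $x_n\to x$. Three facts will be used without
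further comment.
\begin{itemize}
\item The LUR hypothesis for $p$ implies $p(x_n)\to p(x)$.
\item The LUR hypothesis for $y\mapsto|y(t)|$ means that $x_n(t)\to x(t)$.
\item If $p^2=\sum_jc_jp_j^2$ with all $c_j>0$, the LUR hypothesis for $p$
implies it for each $p_j$, because $\Delta p=\sum_jc_j\Delta p_j$.
\end{itemize}

\section{Construction of a LUR norm}\label{norm}

The aim of this section is the following criterion.

\begin{theorem}\label{criterion}
Suppose that for each finite $F\subseteq\Gamma$ we are given a countable set
$\hull F\subseteq\Gamma$, increasing with $F$, and seminorms
$p_{F,\alpha}\in\Sem$ $(\alpha\in\Gamma)$. Suppose that for every $x\in\CK$:
\begin{enumerate}
\item[\rm(a)] $(p_{F,\alpha}(x))_{\alpha\in\Gamma}\in c_0(\Gamma)$ for each $F$;
\item[\rm(b)] if $T\subseteq\Gamma$, and $p_{F,\alpha}(x)=0$ for all
$F\subseteq T$ and all $\alpha\notin T$, then $x$ depends only on
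$\bigcup_{F\subseteq T}\hull F$.
\end{enumerate}
Then $\CK$ has an equivalent $\Tp$-lower semicontinuous LUR norm.
\end{theorem}

We need two lemmas. The first deals with countably many coordinates, and the
second allows us to select one more coordinate.

\begin{lemma}\label{countable}
For each countable $C\subseteq\Gamma$ there is $\mu_C\in\Sem$ such that the LUR
hypothesis for $\mu_C$ implies
\[
\limsup_n\|x-x_n\|_\infty\le4\,\omega_{G,m}(x)
\qquad\text{for all $G\subseteq C$ and $m\in\N$.}
\]
\end{lemma}

\begin{proof}
By compactness there are finite sets $K_{G,m}\subseteq K$ such that each $s\in K$
is within $1/m$ on $G$ of some $t\in K_{G,m}$. Let $\mu_C$ be a combination of
the countably many seminorms $\omega_{G,m}$ and $y\mapsto|y(t)|$, where
$G\subseteq C$, $m\in\N$ and $t\in K_{G,m}$. We have
\[
\|x-x_n\|_\infty\le2\omega_{G,m}(x)+2\omega_{G,m}(x_n)
+\max_{t\in K_{G,m}}|x(t)-x_n(t)|,
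\]
and under the LUR hypothesis the right-hand side tends to $4\omega_{G,m}(x)$.
\end{proof}

\begin{lemma}\label{glue}
Let $(p_\alpha)_{\alpha\in\Gamma}$ and $(\nu_\alpha)_{\alpha\in\Gamma}$ be
families in $\Sem$, with $(p_\alpha(x))_\alpha\in c_0(\Gamma)$ for every $x$.
There is $\nu\in\Sem$ such that, for any $x$ and $(x_n)$, the LUR hypothesis for
$\nu$ implies the LUR hypothesis for every $\nu_\beta$ with $p_\beta(x)>0$.
\end{lemma}

\begin{proof}
For $E\subseteq\Gamma$ and $k,m\in\N$ define seminorms by
\[
\varphi_{E,m}^2=\sum_{\alpha\in E}\bigl(p_\alpha^2+m^{-1}\nu_\alpha^2\bigr),
\qquad
\theta_{k,m}=\sup_{\#E\le k}\varphi_{E,m},
\]
and let $\nu$ be a combination of the seminorms $\theta_{k,m}/\sqrt{2k}\in\Sem$.

Assume the LUR hypothesis for $\nu$, and let $p_\beta(x)>0$. The set
$H=\{\alpha:p_\alpha(x)\ge p_\beta(x)\}$ is finite; put $k=\#H$. By the $c_0$
condition there is $\eta>0$ with $p_\alpha(x)^2\le p_\beta(x)^2-2\eta$ for all
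$\alpha\notin H$, and we may take $2\eta\le p_\beta(x)^2$. Hence
\[
\sum_{\alpha\in E}p_\alpha(x)^2\le\sum_{\alpha\in H}p_\alpha(x)^2-2\eta
\qquad(\#E\le k,\ E\ne H).
\]
Fix $m$ with $k\|x\|_\infty^2/m\le\eta$, and write $\varphi_E=\varphi_{E,m}$ and
$\theta=\theta_{k,m}$. Then
\begin{equation}\label{gap}
\varphi_E(x)^2\le\theta(x)^2-\eta\qquad(\#E\le k,\ E\ne H).
\end{equation}
Choose $E_n$, with $\#E_n\le k$, so that $\varphi_{E_n}^2\ge\theta^2-1/n$ at the
point $\frac12(x+x_n)$. Since $\theta(x_n)\ge\varphi_{E_n}(x_n)$,
\[
\Delta\theta(x,x_n)+\tfrac1n\ \ge\
\tfrac12\bigl(\theta(x)^2-\varphi_{E_n}(x)^2\bigr)+\Delta\varphi_{E_n}(x,x_n).
\]
The left-hand side tends to $0$, and both terms on the right are non-negative, so
both tend to $0$. By \eqref{gap}, $E_n=H$ for all large $n$. Thus the LUR
hypothesis holds for $\varphi_H$, and therefore for $\nu_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
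Replacing $p_{F,\alpha}$ by $\max_{E\subseteq F}p_{E,\alpha}$ preserves (a) and
(b), so we may assume that $p_{F,\alpha}$ increases with $F$. Define
$\nu_F^k\in\Sem$, for all $F$, by induction on $k$. Put $\nu_F^0=\mu_{\hull F}$,
and let $\nu_F^{k+1}$ be the seminorm that Lemma~\ref{glue} gives for the
families $(p_{F,\alpha})_\alpha$ and $(\nu^k_{F\cup\{\alpha\}})_\alpha$. Let
$\|\cdot\|$ be a combination of $\|\cdot\|_\infty$ and the seminorms
$\nu^k_\emptyset$ $(k\ge0)$. This is an equivalent $\Tp$-lower semicontinuous
norm.

Suppose that $x$ and $(x_n)$ satisfy the LUR hypothesis for $\|\cdot\|$. Call $F$
\emph{accessible} if it can be listed as $\alpha_1,\dots,\alpha_k$, with $k\ge0$
and repetitions allowed, in such a way that
\[
p_{\{\alpha_1,\dots,\alpha_{j-1}\},\,\alpha_j}(x)>0\qquad(1\le j\le k).
\]
In that case Lemma~\ref{glue} carries the LUR hypothesis from $\nu^k_\emptyset$
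to $\nu^{k-1}_{\{\alpha_1\}}$, and so on down to $\nu^0_F=\mu_{\hull F}$.

Since $p_{F,\alpha}$ increases with $F$, concatenation of lists shows that the
union of two accessible sets is accessible. Let $T$ be the union of all the
accessible sets. Every $F\subseteq T$ lies in an accessible set $F'$. If
$p_{F,\alpha}(x)>0$, then $F'\cup\{\alpha\}$ is accessible too, so $\alpha\in T$.
By (b), $x$ depends only on the directed union of the sets $\hull F$ with $F$
accessible.

Given $\eps>0$, \eqref{unif} now provides an accessible $F$, a set
$G\subseteq\hull F$ and $m\in\N$ with $\omega_{G,m}(x)\le\eps$.
Lemma~\ref{countable} gives $\limsup_n\|x-x_n\|_\infty\le4\eps$. So $\|\cdot\|$
is LUR.
\end{proof}

\section{Retractions of the fibres}\label{fibres}

With Theorem~\ref{criterion} in hand, Theorems~\ref{general} and~\ref{main} are
consequences of the next result.

\begin{theorem}\label{detect}
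If \eqref{star} holds for a countable set $Q$, then there are sets $\hull F$ and
seminorms $p_{F,\alpha}$ satisfying the hypotheses of Theorem~\ref{criterion}.
\end{theorem}

We begin with some notation. A \emph{fibre} is an equivalence class in $K$ for
the relation of agreeing on $Q$. Fibres are compact. Let $L_n\subseteq K^n$ be
the set of $n$-tuples whose entries lie in a common fibre. For each $G$, the
space $(\R^G)^n$ is separable and metrizable. So we can choose a countable set
$L_{n,G}\subseteq L_n$ whose restrictions to $G$ are dense among the restrictions
to $G$ of all members of $L_n$. Let $W(G)$ be the set of points of $\Gamma$ at
which two entries of some tuple in $\bigcup_nL_{n,G}$ differ. By \eqref{star},
$W(G)$ is countable. This is the only use of \eqref{star}.

Call $A\subseteq\Gamma$ \emph{saturated} if $Q\subseteq A$ and $W(G)\subseteq A$
for every $G\subseteq A$. For any $S\subseteq\Gamma$, let $\hull S$ be the
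smallest saturated set containing $S$. It is obtained from $S\cup Q$ by adjoining
$W(G)$ for all finite subsets $G$ and repeating this countably many times, so it
is countable when $S$ is. A directed union of saturated sets is saturated, and
therefore
\begin{equation}\label{directed}
\Bigl\langle\bigcup_iS_i\Bigr\rangle=\bigcup_i\hull{S_i}
\qquad\text{for every upward directed family $(S_i)$.}
\end{equation}
Finally, $s\star_Au$ denotes the function equal to $s$ on $A$ and to $u$ on
$\Gamma\setminus A$.

\begin{lemma}\label{one}
If $Z$ is a fibre and $A$ is saturated, there is $u\in Z$ such that
$s\star_Au\in Z$ for all $s\in Z$.
\end{lemma}

\begin{proof}
The sets $\{u\in Z:s\star_Au\in Z\}$, for $s\in Z$, are closed. By compactness it
is enough to find a $u$ that works for finitely many points
$s_1,\dots,s_n\in Z$.

For each $G\subseteq A$ and $m\in\N$, choose a tuple in $L_{n,G}$ that is within
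$1/m$ of $(s_1,\dots,s_n)$ on $G$. Its entries agree with one another outside
$A$, because $W(G)\subseteq A$. Let $(t_1,\dots,t_n)\in K^n$ be a cluster point
of this net of tuples. Then $t_i=s_i$ on $A$, and $t_1=\dots=t_n$ outside $A$.
Since $Q\subseteq A$, each $t_i$ is in $Z$. With $u=t_1$ we have
$s_i\star_Au=t_i\in Z$ for every $i$.
\end{proof}

\begin{lemma}\label{chain}
If $Z$ is a fibre and $\mathcal A$ is a chain of saturated sets, there is
$u\in Z$ such that $s\star_Au\in Z$ for all $s\in Z$ and all $A\in\mathcal A$.
\end{lemma}

\begin{proof}
By compactness again we may assume that $\mathcal A$ is finite, and use induction
on its size. Let $A$ be the largest member of $\mathcal A$. Suppose that $v\in Z$
works for all the smaller members, and let $w\in Z$ work for $A$, as in
Lemma~\ref{one}. Put $u=v\star_Aw\in Z$. For $s\in Z$ and any smaller member $B$,
\[
s\star_Au=s\star_Aw\in Z,\qquad s\star_Bu=(s\star_Bv)\star_Aw\in Z.\qedhere
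\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{detect}]
The sets $\hull F$ have already been defined. Well-order $\Gamma$, and so
identify it with an ordinal $\kappa$. For $S\subseteq\Gamma$ and
$\alpha\le\kappa$ put
\[
A(S,\alpha)=\hull{S\cup[0,\alpha)}.
\]
For $\alpha<\kappa$ put $B(F,\alpha)=A(F,\alpha+1)\setminus A(F,\alpha)$, and
define $p_{F,\alpha}\in\Sem$ by
\[
p_{F,\alpha}(x)=\tfrac12\sup\{|x(s)-x(t)|:
s,t\in K\text{ agree outside }B(F,\alpha)\}.
\]

To prove (a), let $\eps>0$ and use \eqref{unif}, with $A=\Gamma$, to find $G$ and
$m$ with $\omega_{G,m}(x)\le\eps$. For fixed $F$ the sets $B(F,\alpha)$ are
pairwise disjoint, so all but finitely many of them miss $G$. For those that do,
$p_{F,\alpha}(x)\le\omega_{G,m}(x)\le\eps$.

To prove (b), let $x$ and $T$ be as in that condition, and fix a fibre $Z$. For
each $F\subseteq T$, let $u_F\in Z$ be given by Lemma~\ref{chain} for the chain
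$\{A(F,\alpha):\alpha\le\kappa\}$. Direct the sets $F\subseteq T$ by inclusion,
and take a subnet along which $u_F$ converges to some $u\in Z$. For $s\in Z$ and
$\alpha\le\kappa$ put
\[
s_{F,\alpha}=s\star_{A(F,\alpha)}u_F\in Z,\qquad
s_\alpha=s\star_{A(T,\alpha)}u .
\]
By \eqref{directed}, the sets $A(F,\alpha)$ increase with $F$ to $A(T,\alpha)$.
So $s_{F,\alpha}\to s_\alpha$ along the subnet, and in particular
$s_\alpha\in Z$.

We claim that $x(s_\alpha)$ does not depend on $\alpha$. Let $\alpha<\kappa$. The
points $s_{F,\alpha}$ and $s_{F,\alpha+1}$ agree outside $B(F,\alpha)$. If
$\alpha\notin T$, then $p_{F,\alpha}(x)=0$ for every $F\subseteq T$. If
$\alpha\in T$, then $B(F,\alpha)$ is empty as soon as $\alpha\in F$. In both
cases $x(s_{F,\alpha+1})=x(s_{F,\alpha})$ for all large $F$, and in the limit
$x(s_{\alpha+1})=x(s_\alpha)$. If $\lambda\le\kappa$ is a limit ordinal, then
$A(T,\lambda)=\bigcup_{\alpha<\lambda}A(T,\alpha)$ by \eqref{directed}, so
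$s_\alpha\to s_\lambda$ as $\alpha$ increases to $\lambda$. The claim follows by
transfinite induction and the continuity of $x$.

Since $s_\kappa=s$ and $s_0=s\star_{\hull T}u$, we have shown that
\[
x(s)=x(s\star_{\hull T}u)\qquad\text{for all }s\in Z,
\]
with $u$ independent of $s$. Two points of $K$ that agree on $\hull T$ lie in the
same fibre, so $x$ takes the same value at them. Thus $x$ depends only on
$\hull T$, which equals $\bigcup_{F\subseteq T}\hull F$ by \eqref{directed}.
\end{proof}

This completes the proofs of Theorems~\ref{general} and~\ref{main}.

\section{The non-separable case}

The deduction of Theorem~\ref{main} from Theorem~\ref{general} used only a
countable dense subset of $\Gamma$. The same argument therefore gives the
following.

\begin{corollary}
Let $\Gamma$ be a separable topological space and let $K$ be any pointwise
compact set of real functions on $\Gamma$, each with at most countably many
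points of discontinuity. Then $\CK$ has an equivalent $\Tp$-lower semicontinuous
LUR norm.
\end{corollary}

With $Q=\emptyset$, Theorem~\ref{general} is the classical renorming theorem for
Corson compacta. In general \eqref{star} makes every fibre a Corson compact, but
that alone would not be enough. Kubi\'s and Molt\'o \cite{KM} found a Rosenthal
compact $K$ that maps onto a metrizable space with fibres of at most two points,
and for which $\CK$ has no Kadec renorming, and hence no LUR renorming. What
matters in \eqref{star} is that one system of coordinates serves for all the
fibres, so that the sets $B(F,\alpha)$ can be chosen independently of the fibre.
The argument does not settle the conjecture for arbitrary separable Rosenthal
compacta.

\end{document}
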